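\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Int}{\operatorname{int}}
\newcommand{\DD}{\mathcal{D}}

\title[Morimoto's Conjecture and Prescribed Tunnel Numbers]{Morimoto's Conjecture for Knots of Prescribed Tunnel Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morimoto conjectured that the tunnel number of a connected sum satisfies $t(K_1\#K_2)=t(K_1)+t(K_2)+1$ unless one of the summands is meridionally primitive. This is known to be true when both summands have tunnel number one, and to be false in general. We determine exactly the tunnel numbers for which it holds: for every pair of positive integers $(r,s)\neq(1,1)$, there are infinitely many counterexamples consisting of hyperbolic knots of tunnel numbers $r$ and $s$. When $r=s$, the two knots can be taken to be equal. The knots are first constructed in a handlebody, where a four-fold cover obstructs meridional primitivity, and are then embedded in $S^3$.
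\end{abstract}

\maketitle

\section{Introduction and Statement of Theorems}\label{sec-intro}

The \textit{tunnel number} $t(K)$ of a knot $K\subset S^3$ is the least number of disjoint properly embedded arcs that must be drilled from its exterior $E(K)$ to leave a handlebody. Equivalently, $t(K)+1$ is the Heegaard genus $g(E(K))$. Any two knots satisfy
\[
t(K_1\#K_2)\le t(K_1)+t(K_2)+1,
\]
and a basic problem about tunnel number is to understand when equality holds. In \cite{MSY}, Morimoto, Sakuma and Yokota gave tunnel number one knots for which it does. The standard reason for it to fail is that one summand has a bridge position of the following kind.

\begin{definition}\label{def-position}
A collection of disjoint properly embedded arcs in a handlebody $W$ is \textit{trivial} if there are disjoint disks in $W$, called \textit{bridge disks}, such that each arc cobounds one of the disks with an arc in $\partial W$. For $b\ge1$, a knot $K\subset S^3$ has a \textit{$(g,b)$-position} if there is a genus $g$ Heegaard splitting of $S^3$ such that $K$ meets each handlebody in a trivial collection of $b$ arcs. We say $K$ is \textit{meridionally primitive} if it has a $(t(K),1)$-position.
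\end{definition}

If $K_1$ is meridionally primitive, then $t(K_1\#K_2)\le t(K_1)+t(K_2)$ for every $K_2$. In \cite[Conjecture 1.5]{Mo00}, Morimoto proposed the converse.

\begin{conjecture}[Morimoto]\label{conj}
If $K_1$ and $K_2$ are nontrivial knots and neither is meridionally primitive, then $t(K_1\#K_2)=t(K_1)+t(K_2)+1$.
\end{conjecture}

Morimoto proved this when both knots have tunnel number one \cite{Mo93} (see also \cite{Moriah99}), and when neither exterior contains an essential meridional surface \cite{Mo00}. In \cite{KR}, Kobayashi and Rieck disproved the conjecture using summands that are themselves connected sums, which led Moriah to restate it for prime knots \cite[Conjecture 7.14]{Moriah07}. That version was disproved by Li and Qiu in \cite{LQ}. One of their summands is a union of two $n$-string tangles and has tunnel number at least $2n-1$, where $n\ge3$ is at least the bridge number of the other summand.

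Thus the conjecture is true for tunnel numbers $(1,1)$, and it is false for prime knots when one tunnel number is large compared with the other. This leaves the problem of finding where it begins to fail. To our knowledge, no counterexample was known in which both tunnel numbers are at most two, and none was known with prime summands of equal tunnel number.

\subsection{The range in which the conjecture holds}
Our main result solves this problem.

\begin{theorem}\label{thm-main}
Let $r$ and $s$ be positive integers. Conjecture \ref{conj} holds for all pairs of knots with tunnel numbers $r$ and $s$ if and only if $r=s=1$. In every other case, it fails for infinitely many pairs of hyperbolic knots with these tunnel numbers. If $r=s\ge2$, the two knots may be taken to be equal.
\end{theorem}

In particular, there is a hyperbolic knot $K$ of tunnel number two that is not meridionally primitive and satisfies $t(K\#K)\le4$. The counterexamples come from the following family.

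\begin{theorem}\label{thm-family}
For every $r\ge2$, there are infinitely many hyperbolic knots $K\subset S^3$ such that:
\begin{enumerate}[label=(\roman*)]
\item $t(K)=r$;
\item $K$ has an $(r,2)$-position but no $(r,1)$-position;
\item $t(K\#J)\le r+g$ for every $g\ge 0$ and every knot $J$ with a $(g,2)$-position.
\end{enumerate}
\end{theorem}

\subsection{Knots in handlebodies}
The main difficulty in Theorem \ref{thm-family} is to exclude an $(r,1)$-position. Tomova's distance bound, as used in \cite{MMS}, rules out all positions with few bridges at once, whereas we must distinguish one bridge from two. We do this with covering spaces. Since $S^3$ has none, we first work in a handlebody.

\begin{definition}
Let $K$ be a knot in the interior of a 3-manifold $M$. For $j\ge0$, let $E^j(M,K)$ be the exterior in $M$ of the link consisting of $K$ and $j$ small parallel meridian circles of $K$. An embedding of a handlebody $H$ in $S^3$ is \textit{standard} if $S^3\setminus\Int H$ is a handlebody.
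\end{definition}

\begin{theorem}\label{thm-handlebody}
Let $H$ be a handlebody of genus $r\ge2$. There is a knot $K\subset\Int H$ such that:
\begin{enumerate}[label=(\roman*)]
\item $g(E^1(H,K))\ge r+2$;
\item every incompressible torus in $E^0(H,K)$ is boundary-parallel;
\item under any standard embedding of $H$, the knot $K$ has an $(r,2)$-position, and $t(K\#J)\le r+g$ for every knot $J$ with a $(g,2)$-position.
\end{enumerate}
\end{theorem}

We then choose a standard embedding complicated enough that (i) and (ii) pass to $S^3$, using theorems of Minsky, Moriah and Schleimer \cite{MMS} and of Li \cite{Li}.

Several ingredients are borrowed. The drop in tunnel number is a version of the one Morimoto found for knots with free tangle decompositions \cite{Mo95a,Mo95b}. Testing for bridge positions by drilling out meridians is a device used by Kobayashi and Rieck \cite{KR}. Li and Qiu \cite{LQ} combined an equivalent test with high distance splittings. What is new here is the covering argument for (i), together with a tangle that is complicated enough for that argument and simple enough for (iii).

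\subsection{Organization}
Section \ref{sec-arcs} contains the upper bounds on Heegaard genus that we need. We construct the knot in the handlebody and prove Theorem \ref{thm-handlebody} in Section \ref{sec-handlebody}, and we deduce Theorems \ref{thm-family} and \ref{thm-main} in Section \ref{sec-sphere}. Section \ref{sec-apps} gives two consequences for small tunnel numbers and some remaining questions.

\section{Trivial Arcs and Heegaard Genus}\label{sec-arcs}

All 3-manifolds are orientable, $N(\cdot)$ is a closed regular neighborhood, and $I=[0,1]$. The Heegaard genus $g(M)$ of a compact connected 3-manifold is the least genus of a surface that splits $M$ into two compression bodies. We allow any partition of the components of $\partial M$ between the two sides. We use three standard facts.
\begin{enumerate}[label=(H\arabic*)]
\item Gluing a handlebody to a component of $\partial M$ does not increase Heegaard genus. In particular, neither does Dehn filling.
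\item If $\widetilde M\to M$ is a connected $d$-fold cover, then $g(\widetilde M)\le d(g(M)-1)+1$, since a Heegaard surface lifts to a Heegaard surface.
\item If $M$ is closed, then $g(M)$ is at least the rank of $\pi_1(M)$.
\end{enumerate}

\begin{lemma}\label{lem-arcs}
Let $\tau_1,\dots,\tau_b$ be a trivial collection of arcs in a handlebody of genus $g$, let $X$ be their exterior, and let $A_i\subset\partial X$ be the annulus around $\tau_i$.
\begin{enumerate}[label=(\alph*)]
\item $X$ is obtained from the disjoint union of a genus $g$ handlebody and the products $A_i\times I$, where $A_i=A_i\times\{0\}$, by joining each $A_i\times\{1\}$ to the handlebody with one 1-handle.
\item Gluing $X$ along $A_1\cup\dots\cup A_b$ to a boundary component of a 3-manifold has the same effect as attaching $g+b-1$ 1-handles to that component.
\item Drilling out the cores of the $b$ solid tori $A_i\times I$ turns $X$ into a compression body with outer boundary $\partial X$.
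\end{enumerate}
\end{lemma}

\begin{proof}
A regular neighborhood of the $i$th bridge disk is a ball in which $\tau_i$ is unknotted, so the exterior of $\tau_i$ in this ball is $A_i\times I$. The frontier of each ball is a disk, and removing the balls leaves a genus $g$ handlebody. This gives (a). Attaching $A_i\times I$ to a manifold along $A_i\times\{0\}$ does not change its homeomorphism type, which gives (b). Drilling out the core of $A_i\times I$ leaves $T^2\times I$, which gives (c).
\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem-drill}
Let $K$ be a knot in $S^3$.
\begin{enumerate}[label=(\alph*)]
\item If $K$ has a $(g,b)$-position, then $g(E^b(S^3,K))\le g+b$.
\item If $t(K)<g$, then $K$ has a $(g,1)$-position.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the bridge surface cuts $E(K)$ into two pieces $X_-$ and $X_+$ as in Lemma \ref{lem-arcs}. Enlarge $E(K)$ by attaching a collar $T^2\times I$ to its boundary. The union of this collar and $X_-$ is a compression body by Lemma \ref{lem-arcs}(b). By Lemma \ref{lem-arcs}(c), drilling $b$ meridians of $K$ out of $X_+$ gives another compression body. They meet in $\partial X_+$, which has genus $g+b$.

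For (b), after stabilizing, $K$ is a core of one handlebody in a genus $g$ Heegaard splitting of $S^3$. So it can be isotoped onto the Heegaard surface. Divide it into two arcs and push one to each side.
\end{proof}

We now describe the mechanism that lowers the tunnel number of a connected sum. Compare \cite{Mo95a,Mo95b} and \cite{LQ}.

\begin{proposition}\label{prop-sum}
Let $B\subset S^3$ be a ball meeting a knot $K$ in two properly embedded arcs $\alpha$ and $\beta$. Suppose that the exterior $U$ of $\alpha$ in $B$ is a solid torus and that $\beta$ is trivial in $U$. Let $G$ be the part of $E(K)$ outside $\Int B$. If $J$ has a $(g,2)$-position, then
\[
t(K\#J)\le g(G)+g.
\]
\end{proposition}

\begin{proof}
Write $E(K)=G\cup X$, where $X$ is the exterior of $\beta$ in $U$. Cut $E(J)$ along its bridge surface into $X_-$ and $X_+$. The torus $\partial E(K)$ consists of four meridional annuli lying alternately in $G$ and $X$, and $\partial E(J)$ consists of four lying alternately in $X_-$ and $X_+$.

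Recall that $E(K\#J)$ is obtained by gluing $E(K)$ to $E(J)$ along a meridional annulus. Extend this gluing map to the whole boundary tori to obtain a closed manifold $Z$. Then $E(K\#J)$ is the exterior in $Z$ of any meridian $m$ on the common torus. After an isotopy of the gluing map, the two annuli in $G$ are matched with those in $X_-$, and the two in $X$ with those in $X_+$. Thus
\[
Z=(G\cup X_-)\cup(X\cup X_+),
\]
where the two pieces meet along their entire boundaries.

Take $m$ to be the core of the annulus around $\beta$, pushed slightly into $X$. By Lemma \ref{lem-arcs}(c), applied to $\beta\subset U$, the exterior of $m$ in $X$ is a compression body with outer boundary $\partial X$. By Lemma \ref{lem-arcs}(b), the exterior of $m$ in $X\cup X_+$ is then a compression body with outer boundary $\partial(X\cup X_+)$. By the same statement, $G\cup X_-$ is $G$ with $g+1$ 1-handles attached.

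Since $\partial G$ is connected, $G$ is obtained from a handlebody of genus $g(G)$ by attaching 2-handles. So $E(K\#J)$ is obtained from this handlebody by attaching 2-handles, then $g+1$ 1-handles, and then more 2-handles. We may slide the feet of the 1-handles off the 2-handles and attach the 1-handles first. This gives a Heegaard splitting of genus $g(G)+g+1$.
\end{proof}

\section{Proof of Theorem \ref{thm-handlebody}}\label{sec-handlebody}

We begin with the tangle. Regard $S^3$ as the unit sphere in $\mathbb C^2$, with coordinates $(z,w)$, and set
\begin{gather*}
O=\{z=0\},\qquad L=\Big\{\tfrac1{\sqrt2}\big(e^{3i\theta},e^{5i\theta}\big):\theta\in\mathbb R\Big\},\\
\delta=\{(\cos u,\sin u):\pi/4\le u\le\pi/2\}.
\end{gather*}
So $L$ is the $(3,5)$-torus knot, presented as a closed 3-braid with axis $O$, and $\delta$ is an arc from $L$ to $O$. Let $B$ be the ball $S^3\setminus\Int N(\delta)$, and let $\alpha=O\cap B$ and $\beta=L\cap B$. Let $X$ be the exterior of $\alpha\cup\beta$ in $B$.

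\begin{lemma}\label{lem-tangle}
The tangle $(B,\alpha\cup\beta)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Considered separately in $B$, the arc $\alpha$ is unknotted and the arc $\beta$ has the knot type of $L$.
\item The exterior $U$ of $\alpha$ in $B$ is a solid torus in which $\beta$ is trivial. In particular, $X$ is a handlebody.
\item We can identify $B$ with a round ball so that the distance from the center, restricted to $\alpha\cup\beta$, has exactly six critical points: four minima and two maxima.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $O$ and $L$ meets $N(\delta)$ in an unknotted arc, which gives (a) and shows that $U$ is a solid torus. The points $(e^{3i\theta}\cos u,\,e^{5i\theta}\sin u)$ with $\pi/4\le u<\pi/2$ that lie outside $\Int N(O)$ form an embedded annulus from $L$ to $\partial N(O)$. This annulus meets $\delta$ in a spanning arc, so its intersection with $U$ is a bridge disk for $\beta$. This gives (b).

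For (c), use the height function $\operatorname{Re}z+\varepsilon\operatorname{Re}w$ on $S^3$, with $\varepsilon>0$ small. On $L$ it equals $(\cos3\theta+\varepsilon\cos5\theta)/\sqrt2$. This has three minima and three maxima, the highest of which is the endpoint $\theta=0$ of $\delta$. On $O$ it has one minimum and one maximum, and the maximum is the other endpoint of $\delta$. The height decreases monotonically along $\delta$ from $L$ to $O$. Contract $\delta$ by dragging its lower endpoint upward, pulling along two monotone strands of $O$. The resulting graph has a single 4-valent vertex, at its highest point. Pull this vertex up to the north pole. Then $B$ is the complement of a small polar cap, and it contains four minima and two maxima.
\end{proof}

From now on, we regard $(B,\alpha\cup\beta)$ as an abstract pair. Fix $r\ge2$, and form $H$ by attaching 1-handles $h_1,\dots,h_r$ to $B$. We attach $h_1$ and $h_2$ so that their cores $e_1$ and $e_2$ each join an endpoint of $\alpha$ to an endpoint of $\beta$. Define
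\[
K=\alpha\cup e_1\cup\beta\cup e_2 .
\]
Let $D_i$ be the cocore disk of $h_i$. Then $K$ meets each of $D_1$ and $D_2$ once and misses the other $D_i$. We also set
\[
H'=B\cup h_1\cup h_2,\qquad F=\partial B\cap\partial H',\qquad Y_j=E^j(H,K),
\]
where the meridians drilled out to form $Y_j$ lie in $\Int B$. So $F$ is a four-holed sphere. For $i=1,2$, let $P_i$ be the annulus $D_i\setminus\Int N(K)$. Finally, let $C$ be the union of $h_3,\dots,h_r$ and a thin collar of $\partial H'$ in $H'$. This is a compression body with outer boundary $\partial H$, and it is a product when $r=2$.

Note that $K$ is nontrivial in $H_1(H)$, so it does not lie in a ball. Also, a meridian of $K$ has infinite order in $H_1(Y_0)$, as one sees by embedding $H$ in $S^3$ and taking linking number with $K$. Since $H$ is irreducible, it follows that every $Y_j$ is irreducible and that $P_1$ and $P_2$ are incompressible. The boundary tori of $Y_j$ are incompressible because $Y_j$ is irreducible and is not a solid torus.

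The following is the main step of the paper.

\begin{proposition}\label{prop-cover}
We have $g(Y_1)\ge r+2$.
\end{proposition}

\begin{proof}
We pass to a double cover of $H$ in which $\alpha$ and $\beta$ are separated from one another, and then take a double branched cover that detects the knotting of $\beta$.

Let $\widehat H\to H$ be the double cover given by mod $2$ intersection number with $D_1\cup D_2$. It consists of two copies $B'$ and $B''$ of $B$ and $2r$ 1-handles, and each lift of $h_1$ or $h_2$ joins $B'$ to $B''$. The preimage of $K$ has two components. One of them, $K'$, consists of the copy of $\alpha$ in $B'$, the copy of $\beta$ in $B''$, and the cores of two 1-handles. The union of $B'$, $B''$ and these two handles is a solid torus $T$. Since $K'$ meets each of $B'$ and $B''$ in a single arc, Lemma \ref{lem-tangle}(a) gives
\[
(T,K')\cong(S^1\times D^2,\,S^1\times\{0\})\;\#\;(S^3,L).
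\]

The double cover of $S^3$ branched over $L$ is the Poincar\'e homology sphere $\Sigma$. So $T$ has a double cover branched over $K'$ that is homeomorphic to $(S^1\times D^2)\#\Sigma$. Extend it over the remaining $2r-2$ 1-handles of $\widehat H$ to obtain a double cover $W\to\widehat H$ branched over $K'$. Each of these handles has two lifts, so
\[
W\cong H_{4r-3}\;\#\;\Sigma,
\]
where $H_{4r-3}$ is a handlebody of genus $1+2(2r-2)=4r-3$.

The preimage $\widetilde Y$ of $Y_1$ in $W$ is a connected unbranched four-fold cover of $Y_1$. The meridian $m$ drilled out to form $Y_1$ bounds a small disk meeting $K$ once. This disk has two lifts to $\widehat H$, of which one meets $K'$ once and the other misses $K'$. Its preimage in $W$ therefore consists of three disjoint disks. Hence the preimage of $m$ is a three-component unlink in $W$.

We now close up $\widetilde Y$. Fill the tori lying over $\partial N(K)$ so as to recover the exterior of this unlink in $W$. Fill the other three tori along the boundaries of the three disks, which adds three $S^1\times S^2$ summands to $W$. Finally, glue a second copy of $H_{4r-3}$ to $\partial W$ by the identity. The result is the connected sum of $\Sigma$ and $4r$ copies of $S^1\times S^2$. The group $\pi_1(\Sigma)$ is nontrivial and perfect, so it is not cyclic. By Grushko's theorem, the fundamental group of the closed manifold has rank at least $4r+2$. By (H1), (H2) and (H3),
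\[
4r+2\le g(\widetilde Y)\le 4\big(g(Y_1)-1\big)+1 .
\]
Thus $g(Y_1)\ge r+5/4$, and $g(Y_1)$ is an integer.
\end{proof}

Next we study disks and tori in $Y_0$.

\begin{lemma}\label{lem-disks}
The surface $F$ is incompressible in $B\setminus K$. Moreover, any simple closed curve in $\partial H$ that bounds a disk in $Y_0$ also bounds a disk in $C$.
\end{lemma}

\begin{proof}
A compressing disk for $F$ in $B\setminus K$ would separate $\alpha$ from $\beta$. Then $\pi_1(X)$ would have the knot group of $L$ as a free factor, which is impossible since $X$ is a handlebody.

Now suppose that $\partial H'$ compresses in $H'\setminus\Int N(K)$, and choose a compressing disk $\Delta$ meeting $P_1\cup P_2$ in as few components as possible. Since the $P_i$ are incompressible, there are no circles of intersection. An arc of intersection has both endpoints on $\partial D_i$, so it cuts a disk from the annulus $P_i$. Surgery along an outermost such disk turns $\Delta$ into two disks with fewer intersections, at least one of which is a compressing disk. So $\Delta$ misses $P_1\cup P_2$. It can then be isotoped into $B$, where it compresses $F$, a contradiction.

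Thus the inner boundary of $C$ is incompressible in $Y_0$ on the side containing $K$. It is also incompressible in the compression body $C$. An innermost disk argument now replaces any disk in $Y_0$ with boundary in $\partial H$ by a disk in $C$ with the same boundary.
\end{proof}

\begin{lemma}\label{lem-local}
If a ball in $\Int H$ meets $K$ in a single properly embedded arc, then this arc is unknotted in the ball.
\end{lemma}

\begin{proof}
Suppose not. Among balls meeting $K$ in a single knotted arc, choose $B_0$ so that $\partial B_0$ meets $D_1\cup\dots\cup D_r$ transversely, away from $K$, in as few circles as possible.

If there is a circle of intersection, then an innermost one bounds a disk $\Delta\subset D_i$ that meets $K$ at most once and whose interior misses $\partial B_0$. The union of $\Delta$ with either half of $\partial B_0$ is a sphere, and these two spheres bound balls $B_1$ and $B_2$ in $H$. Each sphere meets $K$ in an even number of points, and in at most three, hence in zero or two. If $\Delta\subset B_0$, then $B_0=B_1\cup B_2$. The knotted arc either lies in one $B_i$ or is the sum of an arc in $B_1$ and an arc in $B_2$, so some $B_i$ meets $K$ in a knotted arc. If $\Delta\not\subset B_0$, then one of the two balls, say $B_1$, contains $B_0$. Since $K$ does not lie in a ball, $B_1$ meets $K$ in a single arc. This arc has the arc in $B_0$ as a summand, so it is knotted. In either case, pushing the new ball off $\Delta$ contradicts minimality.

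So $B_0$ misses the $D_i$, and we may isotope it into $B$. Then $B_0\cap X$ is the exterior of a nontrivial knot. Its frontier in $X$ is a meridional annulus, which is incompressible. Thus a nontrivial knot group injects into the free group $\pi_1(X)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-tori}
Every incompressible torus $Q$ in $Y_0$ is parallel to $\partial N(K)$.
\end{proposition}

\begin{proof}
Since $Y_0$ is irreducible, we may isotope $Q$ so that it misses $D_3,\dots,D_r$ and meets $P_1\cup P_2$ only in circles that are essential in these annuli. Cutting $Y_0$ along all these surfaces gives the handlebody $X$, which contains no incompressible torus. So $Q$ meets some $P_i$. The circle of intersection closest to $K$ bounds a disk $\Delta\subset D_i$ that meets $K$ once and whose interior misses $Q$. This circle is homologous to a meridian, so it is essential in $Q$.

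Compress $Q$ using a product neighborhood $\Delta\times I$. We obtain a sphere meeting $K$ twice, which bounds a ball $B_0\subset H$. By Lemma \ref{lem-local}, the arc $K\cap B_0$ is unknotted. If $\Delta\times I\subset B_0$, then $Q$ bounds the exterior of this arc in $B_0$. This is a solid torus in $Y_0$, contrary to incompressibility. Otherwise $Q$ bounds $B_0\cup(\Delta\times I)$, which is a solid torus with core $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-handlebody}]
Parts (i) and (ii) are Propositions \ref{prop-cover} and \ref{prop-tori}. For (iii), fix a standard embedding and let $V=S^3\setminus\Int H$.

View $B$ as in Lemma \ref{lem-tangle}(c). Join the two maxima to $\partial B$ by disjoint ascending paths that otherwise miss $K$ and end away from the handles. Push the maxima along these paths and slightly into $V$. Now $K\cap V$ is a trivial collection of two arcs. Also, $K\cap B$ consists of four arcs, each with a minimum as its only critical point, so they have four disjoint bridge disks in $B$. We may arrange that these disks meet each foot of $h_1$ and $h_2$ in a single radius and miss the other feet. In each of $h_1$ and $h_2$, join the two radii by a rectangle running from the core of the handle to $\partial H$. Since $K$ is connected, $K\cap H$ consists of two arcs and no circles, and the four disks and two rectangles fit together into disjoint bridge disks for these two arcs. So $K$ has an $(r,2)$-position.

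The part $G$ of $E(K)$ outside $\Int B$ is homeomorphic to $S^3\setminus\Int H'$, and hence to $V\cup C$. Therefore $g(G)\le r$. By Lemma \ref{lem-tangle}(b) and Proposition \ref{prop-sum}, we have $t(K\#J)\le r+g$ whenever $J$ has a $(g,2)$-position.
\end{proof}

\section{Proofs of Theorems \ref{thm-family} and \ref{thm-main}}\label{sec-sphere}

Let $S$ be a closed surface of genus at least two. Its curve graph has a vertex for each isotopy class of essential simple closed curves, and an edge of length one for each pair of classes with disjoint representatives. We write $d(\cdot,\cdot)$ for the least distance between two sets of vertices. If $S$ is a boundary component of $M$, then $\DD(M)$ is the set of vertices that bound disks in $M$. The \textit{distance} of a Heegaard splitting $V\cup_SW$ is $d(\DD(V),\DD(W))$ \cite{Hempel}. We need three known results.

\begin{theorem}[{\cite[Theorem 3.1]{MMS}}]\label{thm-mms}
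For all integers $r\ge2$ and $c>0$, there is a knot in $S^3$ whose exterior has a genus $r$ Heegaard splitting of distance greater than $c$.
\end{theorem}

The second is the case of \cite[Theorem 1.5 and Corollary 1.6]{Li} in which one of the two pieces is a handlebody.

\begin{theorem}[Li]\label{thm-li}
Let $Y$ be a compact irreducible 3-manifold that is not an $I$-bundle, and let $S$ be a component of $\partial Y$ of genus at least two such that $\partial Y\setminus S$ is incompressible. If $S$ is compressible in $Y$, let $\mathcal U=\DD(Y)$. Otherwise, fix an essential surface $\Omega\subset Y$ whose Euler characteristic is maximal among essential surfaces with a boundary component in $S$, and let $\mathcal U$ be the set of components of $\partial\Omega\cap S$. Then there is a constant $c(Y)$ with the following property. If a handlebody $V$ is glued to $Y$ along $S$ so that $d(\mathcal U,\DD(V))>c(Y)$, then $g(Y\cup V)=g(Y)$.
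\end{theorem}

\begin{theorem}[{\cite{CG}, \cite{Hempel}, \cite[Theorem 3.1]{Sch}}]\label{thm-simple}
A compact 3-manifold with a Heegaard splitting of distance at least three contains no essential sphere, disk, annulus or torus.
\end{theorem}

We keep the notation of Section \ref{sec-handlebody}.

\begin{proposition}\label{prop-embed}
For every $n\ge1$, there is a standard embedding of $H$ such that:
\begin{enumerate}[label=(\alph*)]
\item $g(E^j(S^3,K))=g(Y_j)$ for $1\le j\le n$;
\item every incompressible torus in $E(K)$ is boundary-parallel.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k$ be a core circle of the solid torus $B\cup h_1$. We may take $k$ disjoint from $C$. Its exterior $H_k$ in $H$ is a compression body, and
\[
\partial D_2\in\DD(H_k),\qquad \DD(C)\subset\DD(H_k).
\]

We check that Theorem \ref{thm-li} applies to $Y_j$, with $S=\partial H$ and $\mathcal U\subset\DD(H_k)$. We have seen that $Y_j$ is irreducible and that its boundary tori are incompressible. For $j\ge1$ it has at least three boundary components, so it is not an $I$-bundle. If $r\ge3$, then $D_3$ compresses $S$, and $\mathcal U=\DD(Y_j)\subset\DD(C)$ by Lemma \ref{lem-disks}. If $r=2$, then $C$ is a product, so $S$ is incompressible by the same lemma. The incompressible annulus $P_2$ joins distinct boundary components, so it is essential. We may therefore take $\Omega=P_2$ and $\mathcal U=\{\partial D_2\}$.

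Choose an integer $c\ge2$ larger than $c(Y_1),\dots,c(Y_n)$. These constants do not depend on any embedding of $H$. Take a knot and a genus $r$ splitting of its exterior as in Theorem \ref{thm-mms}. One side of the splitting is a handlebody $V$. The union of the other side with a neighborhood of the knot is a solid torus with $r-1$ 1-handles attached, and the knot is the core of that solid torus. So we may identify this pair with $(H,k)$. This gives a standard embedding of $H$ with
\begin{equation}\label{eq-distance}
d(\DD(H_k),\DD(V))>c\ge2 .
\end{equation}
Since $E^j(S^3,K)=Y_j\cup V$, part (a) follows from Theorem \ref{thm-li}.

For (b), let $G'=S^3\setminus\Int H'$. We claim that $F$ is incompressible in $G'$, that $G'$ contains no incompressible torus, and that every incompressible annulus in $G'$ with boundary in $F$ is parallel into $\partial G'$. Note that a curve in $F$ that does not bound a disk in $F$ is essential in $\partial G'$.

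If $r\ge3$, then $G'\cong V\cup C$ has a Heegaard splitting of distance at least three by \eqref{eq-distance}, and the claim follows from Theorem \ref{thm-simple}. If $r=2$, then $G'=V$ is a handlebody, so it contains no incompressible torus. Every curve in $F$ is disjoint from $\partial D_2$. By \eqref{eq-distance}, an essential curve of $\partial V$ lying in $F$ therefore has distance at least two from $\DD(V)$. In particular, $F$ is incompressible. An incompressible annulus $R$ in the handlebody $V$ is boundary-compressible, and boundary-compressing it gives a disk that can be made disjoint from $R$. If $\partial R\subset F$, this disk must be inessential, and so $R$ is boundary-parallel. This proves the claim.

Now let $Q$ be an incompressible torus in $E(K)$. By the claim and Lemma \ref{lem-disks}, the punctured sphere $\partial B\setminus K$ is incompressible in $S^3\setminus K$. So we may isotope $Q$ to meet it only in curves that are essential in $Q$. We may also assume that $Q$ misses $h_1\cup h_2$, since these are regular neighborhoods of arcs of $K$. By the claim, $Q$ is not contained in $G'$, and each component of $Q\cap G'$ is an annulus parallel into $\partial G'$. Push these annuli just inside $H'$, starting with the outermost ones. Then $Q$ lies in $Y_0$, and it is boundary-parallel by Proposition \ref{prop-tori}.
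\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-family}]
Fix $n\ge1$ and embed $H$ as in Proposition \ref{prop-embed}. By Theorem \ref{thm-handlebody}(iii), the knot $K$ has an $(r,2)$-position and satisfies (iii). Taking $J$ to be the unknot, which has a $(0,2)$-position, gives $t(K)\le r$.

On the other hand, $g(E^1(S^3,K))=g(Y_1)\ge r+2$. By Lemma \ref{lem-drill}(a), $K$ has no $(r,1)$-position, and then $t(K)\ge r$ by Lemma \ref{lem-drill}(b). This proves (i) and (ii).

Since $t(K)\ge2$, the knot $K$ is neither trivial nor a torus knot. It is not a satellite knot by Proposition \ref{prop-embed}(b). So it is hyperbolic by Thurston's theorem \cite{Thurston}.

It remains to see that infinitely many knots arise. In $Y_n$, put back $N(K)$. The $n$ meridians then form an unlink in $H$. Fill them along the boundaries of their spanning disks, and glue a second copy of $H$ to $\partial H$ by the identity. This gives the connected sum of $r+n$ copies of $S^1\times S^2$. By (H1) and (H3),
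\[
g(E^n(S^3,K))=g(Y_n)\ge r+n>n .
\]
So $K$ has no $(0,n)$-position by Lemma \ref{lem-drill}(a), and its bridge number is greater than $n$. Since $n$ was arbitrary, there are infinitely many such knots.
\end{proof}

For the case of tunnel number one we use the following known facts.

\begin{theorem}\label{thm-known}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $K_1$ and $K_2$ are nontrivial, then $t(K_1\#K_2)\ge2$, and if equality holds, then one of them has a $(1,1)$-position \cite{Norwood,Mo93}.
\item There is a hyperbolic knot of tunnel number one that has a $(1,2)$-position but no $(1,1)$-position \cite{MSY}.
\end{enumerate}
\end{theorem}

The knots in (b) are obtained from a torus knot by twisting two adjacent strands. This gives the $(1,2)$-position, as is also noted in \cite[Section 1]{MMS}. They are hyperbolic because torus knots and the satellite knots of tunnel number one, classified in \cite{MS}, all have $(1,1)$-positions.

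\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose $K_1$ and $K_2$ have tunnel number one and neither has a $(1,1)$-position. Then $t(K_1\#K_2)\ge3$ by Theorem \ref{thm-known}(a). So the conjecture holds when $r=s=1$.

Otherwise we may assume $r\ge2$. Let $K$ be any of the knots of tunnel number $r$ given by Theorem \ref{thm-family}. Let $J$ be a hyperbolic knot of tunnel number $s$ with an $(s,2)$-position but no $(s,1)$-position. Such a knot exists by Theorem \ref{thm-known}(b) if $s=1$, and by Theorem \ref{thm-family} if $s\ge2$. If $r=s$, we may take $J=K$. Neither $K$ nor $J$ is meridionally primitive, but Theorem \ref{thm-family}(iii) gives
\[
t(K\#J)\le r+s<t(K)+t(J)+1 . \qedhere
\]
\end{proof}

\section{Applications and Further Directions}\label{sec-apps}

Theorem \ref{thm-main} measures a counterexample by the tunnel numbers of its summands. It also gives the smallest counterexample as measured by the tunnel number of the sum.

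\begin{corollary}
The least value of $t(K_1\#K_2)$ among counterexamples to Conjecture \ref{conj} is three. It is attained by hyperbolic knots of tunnel numbers one and two.
\end{corollary}

\begin{proof}
A nontrivial knot with a $(1,1)$-position has tunnel number one and is meridionally primitive. So every counterexample has $t(K_1\#K_2)\ge3$ by Theorem \ref{thm-known}(a). The counterexamples with tunnel numbers one and two have $t(K_1\#K_2)\le3$.
\end{proof}

In \cite{Mo95b}, Morimoto characterized the tunnel number two knots whose tunnel number is unchanged by adding a 2-bridge summand, and in \cite{Mo15} he studied the summands of composite tunnel number two knots in terms of $(g,b)$-positions. Our examples show that such a summand need not have any position with $g+b=3$ and $b\ge1$.

\begin{corollary}
There are infinitely many hyperbolic knots $K$ that have no $(2,1)$-, $(1,2)$- or $(0,3)$-position and satisfy $t(K\#J)=t(K)=2$ for every 2-bridge knot $J$.
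\end{corollary}

\begin{proof}
Take $r=2$ in Theorem \ref{thm-family}. Part (iii) with $g=0$ and Theorem \ref{thm-known}(a) give $t(K\#J)=2$. For $b\ge2$, tubing the bridge surface along one bridge turns a $(g,b)$-position into a $(g+1,b-1)$-position. So each of the listed positions would give a $(2,1)$-position, contrary to part (ii).
\end{proof}

The knot $K\subset H$ is explicit, but its embedding in $S^3$ is not, since we have not estimated the distance required by Theorem \ref{thm-li}. It would be good to have a diagram of a counterexample with tunnel numbers one and two. One could look for a covering argument like that of Proposition \ref{prop-cover} that works directly with branched covers of $S^3$.

Finally, both summands in each of our counterexamples have a $(t(K_i),2)$-position, so they miss being meridionally primitive by a single bridge. This suggests a weaker form of Conjecture \ref{conj} in the first case where it fails. If $t(K_1)=1$, $t(K_2)=2$ and $t(K_1\#K_2)\le3$, must one of the $K_i$ have a $(t(K_i),2)$-position?

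\end{document}
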